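\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\Oh}{\widehat{O}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

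\title[The inseparable obstruction to descent]{The inseparable obstruction to
descent for curves with wild automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10; 14H25; 14H37; 14G17; 13A50}
\keywords{Field of moduli; field of definition; imperfect field; coarse moduli
space; wild ramification; ordinary curve}

\begin{document}

\begin{abstract}
  The field of moduli $F$ of a curve $X$ of genus at least $2$ is a purely
  inseparable extension of the field $\kappa$ generated by the invariants of
  $X$. In odd characteristic $p$ we determine, for every curve, when this
  extension is trivial: this happens if and only if $p$ does not divide
  $\#\Aut(X)$ or $X$ is defined over a finite field. Indeed, a single
  automorphism of order $p$ forces all invariants to be $p$-th powers in $F$.

  We then prove a local-global principle for the inseparability. It gives the
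  formula $\kappa = F^q$, where $q$ is the $p$-part of $\#\Aut(X)$, for all
  ordinary curves and for all curves on which no group of order $p^2$ fixes a
  point. For these curves, descent over an arbitrary field is reduced to the
  extraction of $q$-th roots followed by Galois descent.
\end{abstract}

\maketitle

\section*{Introduction}

A curve $X$ of genus $g \geq 2$ over an algebraically closed field is classified
by its invariants, that is, by a point $[X]$ of the coarse moduli space. The
descent problem, which goes back to Weil~\cite{weil}, asks whether $X$ can be
defined over a given field $k$ that contains these invariants. For perfect $k$
this is a question of Galois cohomology. D\`ebes and Emsalem~\cite{DE} described
the obstruction in general. For hyperelliptic curves it was determined by
Huggins~\cite{huggins} and by Lercier, Ritzenthaler and Sijsling~\cite{LRS}.

For imperfect $k$ another question comes first, since $X$ may have no model even
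over the separable closure of $k$. Two fields have to be distinguished. One is
the residue field $\kappa$ of the point $[X]$. The other is the field of moduli
$F$ in the sense of Koizumi~\cite{koizumi}, from which Galois descent can start.
They coincide in characteristic $0$, by work of Baily~\cite{baily}. In
characteristic $p$, Sekiguchi~\cite{sekiguchi} showed that $F|\kappa$ is purely
inseparable and gave examples in which it is nontrivial. The extension is
trivial when $p$ does not divide the order of $G = \Aut(X)$; see~\cite{BV}
and~\cite[Prop.~A.4.4]{BL} for treatments in terms of stacks. The nature of
$F|\kappa$, and with it descent over imperfect fields, is the last of the open
problems raised in~\cite[Sec.~5]{LRS}.

We study this problem for arbitrary curves. Our first result shows that, in odd
characteristic, the obstruction is present whenever it can be. By
Theorem~\ref{thm:main1},
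\[
  p \text{ divides } \#G \quad\Longrightarrow\quad \kappa \subset F^p .
\]
Thus $\kappa = F$ if and only if $G$ is tame or $X$ is defined over a finite
field. Geometrically, the moduli map of a family of curves with an automorphism
of order $p$ over a normal base always factors through Frobenius. The same
statement is false in characteristic $2$.

Our second result computes the extension. Let $q$ be the order of a Sylow
$p$-subgroup of $G$. Norms show that $F^q \subset \kappa$. For odd $p$,
Theorem~\ref{thm:main3} gives the equality
\[
  \kappa = F^q
\]
for every ordinary curve, and for every curve on which no subgroup of order
$p^2$ fixes a point. Such a curve has a model over the separable closure of $k$
exactly when its invariants are $q$-th powers in $k$. For the remaining curves
we obtain bounds, but we do not determine $\kappa$ in all cases.

Section~\ref{sec:fields} sets up the two fields. Section~\ref{sec:orderp} proves
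the first result by computing a Kodaira--Spencer class. To detect higher powers
of $p$, we deform $X$ in Section~\ref{sec:localglobal} over rings on which the
automorphisms act nontrivially, and we show that such deformations can be
constructed locally. This is a semilinear form of the local-global principle of
Bertin and M\'ezard~\cite{BM}. Section~\ref{sec:exact} supplies the local
deformations and draws the consequences for descent. The role of $p$-power
degrees at fixed points is familiar from the invariant theory of linear modular
representations~\cite{EK,KS}; the facts of this kind that we need are proved
below. Section~\ref{sec:examples} contains examples and lists the genera in
which the obstruction occurs, and Section~\ref{sec:conc} discusses what remains
open. Table~\ref{tab:results} summarizes the situation.

\begin{table}[htbp]
  \centering\small
  \renewcommand{\arraystretch}{1.15}
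  \begin{tabular}{|c|c|c|c|}
    \hline
    $p$ & Condition & Conclusion & Reference \\ \hline\hline
    any & none & $F|\kappa$ purely inseparable & \cite{sekiguchi} \\ \hline
    any & $q = 1$ & $\kappa = F$ & e.g.\ \cite{BL} \\ \hline
    odd & $q > 1$ & $\kappa \subset F^p$ & \textbf{Thm.~\ref{thm:main1}} \\ \hline
    odd & $X$ ordinary & $\kappa = F^q$ & \textbf{Thm.~\ref{thm:main3}} \\ \hline
    odd & no group of order $p^2$ fixes a point & $\kappa = F^q$ &
      \textbf{Thm.~\ref{thm:main3}} \\ \hline
    $2$ & no involution fixes a point & $\kappa = F^q$ &
      \textbf{Cor.~\ref{cor:free}} \\ \hline
  \end{tabular}\medskip
  \caption{The extension $F|\kappa$. Bold references are to this paper.}
  \label{tab:results}
\end{table}

\subsection*{Notation}

We fix an algebraically closed field $\Omega$ of characteristic $p > 0$ and a
smooth projective connected curve $X$ over $\Omega$ of genus $g \geq 2$. We put
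$G = \Aut(X)$, choose a Sylow $p$-subgroup $P$ of $G$, and write $q = \#P$. The
stabilizer in $P$ of a point $x$ is denoted by $P_x$. Groups act on functions by
inverse pullback.

For a subfield $k$ of $\Omega$, we write $k^{\sep}$ for its separable closure in
$\Omega$. If $r$ is a power of $p$, then $k^r$ is the subfield of $r$-th powers.
A \emph{model} of $X$ over $k$ is a curve over $k$ whose base change to $\Omega$
is isomorphic to $X$. The coarse moduli scheme of curves of genus $g$ over
$\FF_p$ is denoted by $M$, and $\kappa \subset \Omega$ is the residue field of
$[X] \in M(\Omega)$.

\section{Residue field and field of moduli}\label{sec:fields}

The material of this section is essentially known. We include proofs in order to
fix the objects used later.

\subsection{Level structures}

Choose $N \geq 3$ prime to $p$. Let $S$ be the fine moduli scheme over $\FF_p$
of curves of genus $g$ with a basis of the $N$-torsion of the
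Jacobian~\cite{DM}. It is smooth and quasi-projective, and it is \'etale over
the moduli stack of curves. The group $\Gamma = \GL_{2g}(\ZZ/N\ZZ)$ acts on $S$
and on its universal curve, and $M = S/\Gamma$.

A level structure on $X$ gives a point $s \in S(\Omega)$ whose stabilizer in
$\Gamma$ is identified with $G$. Let $E \subset \Omega$ be the residue field of
$s$. By~\cite[Ch.~V, \S2, no.~2, Thm.~2]{bourbaki}, the finite extension
$E|\kappa$ is normal, and the decomposition group surjects onto $\Aut(E|\kappa)$
with kernel $G$.

\begin{definition}
  The \emph{field of moduli} $F$ of $X$ is the fixed field of $\Aut(E|\kappa)$.
  We put $K = F^{\sep}$.
\end{definition}

So $F|\kappa$ is purely inseparable and $E|F$ is Galois. In particular, $s$ is a
$K$-point of $S$. The fibre $X_K$ of the universal curve at $s$ is a model of
$X$ over $K$ on which $G$ acts. The next lemma characterizes $F$ independently
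of all choices.

\begin{lemma}\label{lem:fom}
  Let $k$ be a subfield of $\Omega$ containing $\kappa$. Then $X$ has a model
  over $k^{\sep}$ if and only if $F \subset k$. In particular, every field of
  definition of $X$ contains $F$.
\end{lemma}
\begin{proof}
  All level structures of a curve over $k^{\sep}$ are defined over $k^{\sep}$.
  Hence a model exists if and only if $E \subset k^{\sep}$, that is, if and only
  if $F \subset k^{\sep}$. Since the elements of $F$ are purely inseparable over
  $k$, this means that $F \subset k$. Finally, a field of definition contains
  $\kappa$.
\end{proof}

\begin{lemma}\label{lem:norm}
  We have $F^q \subset \kappa$.
\end{lemma}
\begin{proof}
  Let $a \in E$ have characteristic polynomial $\chi$ over $F$. In the semilocal
  ring of $S$ at the points above $[X]$, choose a function $h$ with value $a$ at
  the point underlying $s$ and value $0$ at the others. The polynomial
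  $\prod_{\gamma \in \Gamma} (Z - \gamma h)$ has invariant coefficients, and its
  value at $s$ is $\chi(Z)^{\#G}$ times a power of $Z$. Hence $\chi^{\#G} \in
  \kappa[Z]$. As $\#G/q$ is prime to $p$, comparing coefficients from the top
  gives $\chi^q \in \kappa[Z]$. Therefore $\Tr_{E|F}(a)^q \in \kappa$, and the
  trace is surjective.
\end{proof}

\subsection{Taylor expansions}

Let $z_1, \ldots, z_d$ be a separating transcendence basis of $F$ over $\FF_p$,
and put $B = \Omega[[w]]$. For each $i$ there is a unique ring homomorphism
\[
  \theta_i : K \longrightarrow B, \qquad z_i \longmapsto z_i + w, \qquad
  z_l \longmapsto z_l \quad (l \neq i),
\]
that reduces to the inclusion modulo $w$. If $\partial_i$ is the derivation
$\partial/\partial z_i$ of $K$, then
\begin{equation}\label{eq:taylor}
  \frac{d}{dw} \circ \theta_i = \theta_i \circ \partial_i ,
\end{equation}
since both sides are derivations that agree on $z_1, \ldots, z_d$.

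\begin{lemma}\label{lem:taylor}
  Let $r$ be a power of $p$. If $a \in F$ satisfies $\theta_i(a) \in
  \Omega[[w^r]]$ for all $i$, then $a \in F^r$.
\end{lemma}
\begin{proof}
  The monomials in $z_1, \ldots, z_d$ with exponents less than $r$ form a basis
  of $F$ over $F^r$. Write $a = \sum_{j<r} a_j z_i^j$ with $a_j \in F^r(z_l : l
  \neq i)$. Then $\theta_i(a) \equiv \sum_j a_j (z_i + w)^j \bmod w^r$. This is
  constant only if $a_j = 0$ for all $j > 0$. So no $z_i$ occurs in the
  expansion of $a$.
\end{proof}

\section{Automorphisms of order $p$}\label{sec:orderp}

In this section $p$ is odd. Our goal is the following theorem.

\begin{theorem}\label{thm:main1}
  If $p$ is odd and divides $\#\Aut(X)$, then $\kappa \subset F^p$.
  Consequently, in odd characteristic, $\kappa = F$ if and only if $p$ does not
  divide $\#\Aut(X)$ or $X$ has a model over a finite field.
\end{theorem}

Fix $\sigma \in G$ of order $p$. Let $L$ be the function field of $X_K$, and put
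$L_0 = L^{\sigma}$. At a fixed point of $\sigma$ on $X$, with uniformizer $\tau$
and valuation $v$, the \emph{break} $m$ is defined by $v(\sigma\tau - \tau) = m
+ 1$. By Artin--Schreier theory, $m$ is prime to $p$, there is an element $z_0
\in \Omega((\tau))$ with
\[
  \sigma z_0 = z_0 + 1, \qquad v(z_0) = -m,
\]
and the different has exponent $(p-1)(m+1)$; see~\cite[Ch.~IV]{serreCL}. Since
$K$ may be imperfect, the fixed point need not be $K$-rational. This accounts
for the second case in the following proof.

\begin{lemma}\label{lem:local}
  Let $x$ be a closed point of $X_K$ fixed by $\sigma$, with local ring $O$. Let
  $m$ be the break at the unique point of $X$ above $x$.
  \begin{enumerate}[(i)]
    \item If $p$ does not divide $m + 1$, then $x$ is $K$-rational.
    \item Let $D$ be a derivation of $K$. There exist $z \in L$ and an extension
      $D_x$ of $D$ to a derivation of $O$ such that
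      \[
        \sigma z = z + 1, \qquad dz \neq 0, \qquad D_x z \in L_0\, z .
      \]
  \end{enumerate}
\end{lemma}
Here and below, differentials on $X_K$ are taken relative to $K$.
\begin{proof}
  Put $O_0 = O^{\sigma}$. Let $\Oh = \Omega[[\tau]]$ be the completed local ring
  of $X$ at the point above $x$, and write $\Oh_0 = \Oh^{\sigma} = \Omega[[y]]$.
  Then $\Oh_0$ is faithfully flat over $O_0$, and $\Oh = O \otimes_{O_0} \Oh_0$.

  \emph{Suppose that $p \nmid m + 1$.} The component at $x$ of the fixed scheme
  of $\sigma$ has degree $m + 1$ over $K$. The residue degree of $x$ divides
  this number, and it is a power of $p$ because $K$ is separably closed. This
  proves~(i), and we may take $\tau \in O$.

  The equation $\sigma z - z = 1$ has the solution $z_0$ in $\tau^{-m} \Oh$. By
  faithful flatness it has a solution $z$ in $\tau^{-m} O$. The difference $z -
  z_0$ is invariant, so it cannot have valuation $-m$. Hence $v(z) = -m$. Let
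  $D'$ be the extension of $D$ to $O$ with $D'\tau = 0$. Then $D'z/z \in O$,
  while $\partial_\tau z/z$ has valuation $-1$. Therefore $D_x = D' -
  (D'z/\partial_\tau z)\,\partial_\tau$ preserves $O$ and kills $z$.

  \emph{Suppose that $p \mid m + 1$.} Put $a_0 = y^{(m+1)/p}$. Then $t_0 = a_0
  z_0$ is a uniformizer of $\Oh$ with $\sigma t_0 = t_0 + a_0$. Since $(\sigma -
  1)\Oh \subset a_0 \Oh$, we get
  \[
    \Oh_0 \cap (\sigma - 1)\Oh = a_0 \Oh_0 .
  \]
  Let $a$ generate the ideal $O_0 \cap (\sigma - 1)O$ of $O_0$, and choose $t
  \in O$ with $\sigma t = t + a$. By flatness, $a/a_0$ is a unit of $\Oh_0$, and
  $t - (a/a_0)t_0 \in \Oh_0$. The formula for the different says that $dy$
  generates $a^{p-1} \Oh\, dt_0$. Hence $dt$ generates the differentials at $x$,
  and $\partial_t a \in a^{p-1} O$.

  The function $b = t^p - a^{p-1} t$ lies in $O_0$, and
  \[
    db = \bigl(-a^{p-1} + a^{p-2}\, t\, \partial_t a\bigr)\, dt .
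  \]
  As $p \geq 3$, this is a unit times $dy$. So $b$ is an \'etale coordinate on
  $X_K/\langle\sigma\rangle$ at the image of $x$. Let $D_0$ be the extension of
  $D$ to $O_0$ with $D_0 b = 0$, and let $D'$ be the extension of $D$ to $O$
  with $D't = 0$. Then $D'b = a^{p-2}\, t\, D'a \in aO$. Since $D' - D_0$ is a
  $K$-derivation from $O_0$ to $O$, we obtain
  \[
    D'a = D_0 a + (\partial_b a)\, D'b \equiv D_0 a \mod aO .
  \]
  Now put $z = t/a$. Then $\sigma z = z + 1$ and $D'z \equiv -z\, D_0 a/a \bmod
  a^{-1}O$. Moreover, $\partial_t z = a^{-1}(1 - t\,\partial_t a/a)$ generates
  $a^{-1}O$. Adding a suitable $O$-multiple of $\partial_t$ to $D'$ therefore
  gives an extension $D_x$ with $D_x z = -z\, D_0 a/a$.
\end{proof}

Let $V$ be the tangent space of $S$ at the $K$-point $s$. A derivation $D$ of
$K$ defines a vector $v_D \in V$, namely $f \mapsto D(f(s))$.

\begin{proposition}\label{prop:KS}
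  For every derivation $D$ of $K$, we have $v_D \in (\sigma - 1)V$.
\end{proposition}
\begin{proof}
  Let $T$ be the tangent sheaf of $X_K$ over $K$, with generic stalk $T_\eta$.
  The Kodaira--Spencer map is a $G$-equivariant isomorphism $V \cong H^1(X_K,
  T)$. Up to sign, it sends $v_D$ to the obstruction to extending $D$ to a
  derivation of the structure sheaf. We compute this class by means of the
  equivariant surjection
  \[
    \bigoplus_{x} T_\eta/T_x \longrightarrow H^1(X_K, T),
  \]
  where $x$ runs over the closed points.

  Extend $D$ to $L_0$, and then uniquely to a derivation $\widetilde{D}$ of $L$.
  By uniqueness, $\widetilde{D}$ commutes with $\sigma$. If $D_x$ is an
  extension of $D$ to the local ring at $x$, then the class $\xi_x$ of
  $\widetilde{D} - D_x$ in $T_\eta/T_x$ does not depend on $D_x$. The family
  $\xi = (\xi_x)$ is $\sigma$-invariant and represents the obstruction. It
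  suffices to show that the part of $\xi$ supported on each orbit lies in the
  image of $\sigma - 1$.

  On an orbit of length $p$ this part is $\sum_j \sigma^j \xi_x = (\sigma -
  1)^{p-1} \xi_x$. At a fixed point, choose $z$ and $D_x$ as in
  Lemma~\ref{lem:local}. The vector field $\partial_z$ and the function
  $\widetilde{D}z$ are $\sigma$-invariant. Hence there are $\alpha, \beta \in
  L_0$ with
  \[
    \widetilde{D} - D_x = (\alpha + \beta z)\,\partial_z
    = (\sigma - 1)\Bigl( \Bigl(\alpha z + \beta\,\frac{z(z-1)}{2}\Bigr)
    \partial_z \Bigr). \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
  Every element of $\kappa$ has the form $f(s)$ for a $\Gamma$-invariant
  function $f$. The linear form $df$ on $V$ is $\sigma$-invariant, so it
  vanishes on $(\sigma - 1)V$. By Proposition~\ref{prop:KS}, all derivations of
  $K$ kill $f(s)$. Now~\eqref{eq:taylor} and Lemma~\ref{lem:taylor} give $f(s)
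  \in F^p$.

  If $q = 1$, then $\kappa = F$ by Lemma~\ref{lem:norm}. If $q > 1$, then $F^q
  \subset \kappa \subset F^p$, so that $\kappa = F$ if and only if $F$ is
  perfect. Being finitely generated, $F$ is perfect exactly when it is finite.
  By Lemma~\ref{lem:fom}, this means that $X$ has a model over a finite field.
\end{proof}

\begin{corollary}
  Let $Z$ be a normal integral scheme of odd characteristic $p$. Consider a
  family of smooth curves of genus $g$ over $Z$ whose geometric generic fibre
  has an automorphism of order $p$. Then the moduli map $Z \to M$ factors
  through the absolute Frobenius of $Z$.
\end{corollary}
\begin{proof}
  The function field of $Z$ contains the field of moduli of the generic fibre.
  So functions pulled back from $M$ have $p$-th roots in this function field,
  and these roots are regular by normality.
\end{proof}

\begin{remark}\label{rem:two}
  Theorem~\ref{thm:main1} fails for $p = 2$. The generic curve of genus $2$ has
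  an involution. But $E|\kappa$ is Galois at a generic point of $S$, so that
  $\kappa = F$ for this curve.
\end{remark}

\section{A local-global principle}\label{sec:localglobal}

In this section $p$ is arbitrary. Fix one of the maps $\theta = \theta_i$, and
put $X_B = X_K \otimes_{K,\theta} B$. This is a deformation of $X$ together with
its $P$-action. We will extend it to a larger base, on which $P$ acts with few
invariants.

\subsection{Bases and their levels}

\begin{definition}
  Let $I$ be a finite $p$-group. An \emph{$I$-base} is a complete noetherian
  local $\Omega$-algebra $A$ with residue field $\Omega$, together with an
  action of $I$ by $\Omega$-algebra automorphisms and an $I$-invariant local
  homomorphism $\pi : A \to B$ of $\Omega$-algebras. If $r$ is a power of $p$,
  then we say that $A$ has \emph{level $r$} if $\pi(A^I) \subset \Omega[[w^r]]$.
\end{definition}

\begin{lemma}\label{lem:tensor}
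  \begin{enumerate}[(i)]
    \item A completed tensor product of finitely many $I$-bases of level $r$,
      with the diagonal action, is an $I$-base of level $r$.
    \item Let $I \subset J$ be finite $p$-groups, and let $A$ be an $I$-base of
      level $r$. There exist a $J$-base $A'$ of level $r\,[J:I]$ and an
      $I$-equivariant homomorphism $A \to A'$ compatible with the maps to $B$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Let $f$ be an invariant of $A_1 \hot \cdots \hot A_n$. Applying $\pi$ in
  each factor separately gives a series $\bar{f} \in \Omega[[w_1, \ldots,
  w_n]]$. If we apply $\pi$ in all factors but the $j$-th, then we get a series
  whose coefficients lie in $A_j^I$. It follows that
  \begin{equation}\label{eq:separate}
    \bar{f} \in \Omega[[w_1^r, \ldots, w_n^r]] .
  \end{equation}
  The image of $f$ in $B$ is $\bar{f}(w, \ldots, w)$.

  (ii) Subgroups of $p$-groups are subnormal, so we may assume that $I$ is
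  normal of index $p$. Choose $\sigma \in J \setminus I$, and let $A'$ be the
  completed tensor product of $p$ copies of $A$, indexed by $0, \ldots, p-1$.
  Let $\rho \in I$ act on the $j$-th factor as $\sigma^{-j}\rho\sigma^j$. Let
  $\sigma$ map each factor but the last identically to the next, and map the
  last to the first by $\sigma^p \in I$. This makes $A'$ a $J$-base, and we
  include $A$ as the factor with index $0$.

  If $f \in A'$ is $J$-invariant, then $\bar{f}$ satisfies~\eqref{eq:separate}
  and is invariant under cyclic permutation of the variables. An orbit of $p$
  monomials contributes $0$ to $\bar{f}(w, \ldots, w)$. The fixed monomials
  contribute powers of $w^{pr}$.
\end{proof}

\subsection{Patching}

For a closed point $x$ of $X$, let $\oO_{B,x} \cong B[[t]]$ be the completed
local ring of $X_B$ at $x$.

\begin{definition}
  The action at $x$ \emph{lifts} to a $P_x$-base $A$ if the action of $P_x$ on
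  $A$ extends to $A[[t]]$ in such a way that $A[[t]] \hot_A B$ is equivariantly
  isomorphic to $\oO_{B,x}$ over $B$.
\end{definition}

\begin{theorem}\label{thm:main2}
  Let $r$ be a power of $p$ dividing $q$. Suppose that for each $\theta =
  \theta_i$ and each $x$ with $P_x \neq 1$, the action at $x$ lifts to a
  $P_x$-base of some level $r_x$ with $r_x\,[P : P_x] \geq r$. Then $\kappa
  \subset F^r$.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:taylor}, it suffices to fix $\theta$ and to show that
  $\theta(\kappa) \subset \Omega[[w^r]]$. Let $\Sigma$ consist of the points of
  $X$ with nontrivial stabilizer in $P$, together with one free orbit. At a
  point of the free orbit we use the base $B$ itself, which has level $1$.

  \emph{The base.} Apply Lemma~\ref{lem:tensor}(ii) to the base at one point of
  each orbit in $\Sigma$, and let $A$ be the completed tensor product of the
  results. Then $A$ is a $P$-base of level $r$. The map $\pi : A \to B$ is
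  surjective because of the free orbit. By base change, the actions at the
  chosen points lift to $A$. Coinduction from the stabilizers to $P$ then gives
  a semilinear action of $P$ on $\prod_{x \in \Sigma} A[[t]]$ that lifts the
  action on $\prod_{x \in \Sigma} \oO_{B,x}$.

  Put $A_n = A/\mathfrak{m}_A^n$ and $B_n = B/w^n B$. If $C$ is the quotient of
  $A$ by a $P$-stable open ideal, then $P$ acts on $\prod_{x \in \Sigma} C[[t]]$
  and on its total ring of fractions $\kK_C = \prod_{x \in \Sigma} C((t))$.

  \emph{The affine part.} Let $\uU$ be the coordinate ring of $X \setminus
  \Sigma$. It has the following property: an equivariant homomorphism from $\uU$
  to an $\Omega$-algebra with $P$-action lifts equivariantly along any
  equivariant surjection with nilpotent kernel $J$. To see this, we may assume
  that $J^2 = 0$. Since $\uU$ is smooth, the lifts form a torsor under
  $\Der_\Omega(\uU, J)$, which is a $\uU$-module with semilinear $P$-action. As
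  $P$ acts freely on $X \setminus \Sigma$, the ring $\uU$ has an element of
  trace $1$. Hence $H^1(P, \Der_\Omega(\uU, J)) = 0$, and an equivariant lift
  exists.

  This property gives compatible equivariant isomorphisms of $\uU \otimes B_n$
  with the coordinate ring of $X_{B_n} \setminus \Sigma$. Laurent expansion then
  yields compatible equivariant maps $\varphi_n : \uU \to \kK_{B_n}$. The map
  $A_n \to A_{n-1} \times_{B_{n-1}} B_n$ is surjective with nilpotent kernel.
  Using the same property again, we construct by induction compatible
  equivariant maps $\psi_n : \uU \to \kK_{A_n}$ that lift the $\varphi_n$.

  \emph{Gluing.} We use formal patching, as in~\cite[Sec.~3]{BM}. Over an
  artinian local $\Omega$-algebra $C$ with residue field $\Omega$, a deformation
  of $X$ is equivalent to the following data: a flat deformation of $\uU$,
  deformations $C[[t]]$ of the completed local rings at $\Sigma$, and a
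  homomorphism from the former to $\prod_{x \in \Sigma} C((t))$ that lifts
  Laurent expansion. This equivalence commutes with base change, so it also
  applies to semilinear actions.

  The data $\bigl(\uU \otimes A_n,\ \prod_{x} A_n[[t]],\ \psi_n\bigr)$ therefore
  define compatible curves $X_n$ over $A_n$ with semilinear $P$-action, and $X_n
  \otimes B_n \cong X_{B_n}$. The moduli map of $X_n$ is $P$-invariant, because
  $X_n$ is isomorphic to its pullback by each element of $P$. In the limit we
  get a homomorphism $\oO_{M,[X]} \to A^P$. Its composite with $\pi$ is the
  moduli map of $X_B$, which is
  \[
    \oO_{M,[X]} \longrightarrow \kappa \stackrel{\theta}{\longrightarrow} B .
  \]
  Hence $\theta(\kappa) \subset \pi(A^P) \subset \Omega[[w^r]]$.
\end{proof}

\begin{corollary}\label{cor:free}
  Let $e = \max_x \#P_x$. Then $\kappa \subset F^{q/e}$ in every characteristic.
  In particular, if $P$ acts freely, then $\kappa = F^q$.
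\end{corollary}
\begin{proof}
  Use the base $B$, with trivial action, at every point. Then apply
  Lemma~\ref{lem:norm}.
\end{proof}

\section{Explicit obstruction and descent}\label{sec:exact}

From now on $p$ is odd. We construct local lifts of higher level, and then apply
Theorem~\ref{thm:main2}.

\subsection{Local lifts}

\begin{lemma}\label{lem:levelp}
  If $P_x \neq 1$, then the action at $x$ lifts to a base of level $p$.
\end{lemma}
\begin{proof}
  Let $A$ be the completed local ring of $S \otimes \Omega$ at $s$. The point of
  $S(B)$ obtained from $s$ through $\theta$ is fixed by $G$, so it defines an
  invariant map $\pi : A \to B$. The completed local ring of the universal curve
  at $x$ provides a lift of the action.

  The continuous $\Omega$-derivations from $A$ to $B$ form the module $V
  \otimes_{K,\theta} B$. By~\eqref{eq:taylor}, the derivation $(d/dw) \circ \pi$
  is $v_{\partial_i} \otimes 1$. If $\sigma \in P_x$ has order $p$, then this
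  derivation lies in the image of $\sigma - 1$ by Proposition~\ref{prop:KS}. So
  it kills $A^{\sigma}$, which means that $\pi(A^{\sigma}) \subset
  \Omega[[w^p]]$.
\end{proof}

\begin{definition}
  A closed point $x$ of $X$, with uniformizer $\tau$, is \emph{additive} if it
  is $K$-rational and there exists $z \in \Omega((\tau))$, with a pole of order
  prime to $p$, such that $\sigma z - z \in \Omega$ for all $\sigma \in P_x$.
\end{definition}

In this situation $\sigma \mapsto \sigma z - z$ is an injective homomorphism, so
$P_x$ is elementary abelian.

\begin{lemma}\label{lem:weak}
  If $P_x \neq 1$ and the second ramification group of $P_x$ is trivial, then
  $x$ is additive.
\end{lemma}
\begin{proof}
  The group $P_x$ is elementary abelian and all its breaks equal $1$. So $x$ is
  $K$-rational by Lemma~\ref{lem:local}(i). The existence of $z$ is
  well known~\cite{CK}, and we recall the argument. The local extension is
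  generated over its fixed field $\Omega((y))$ by equations of the form $x_j^p -
  x_j = c_j/y$. These equations also define a Galois cover of $\PP^1$ that is
  ramified at a single point, with different exponent $2(\#P_x - 1)$. This cover
  has genus $0$ by the Riemann--Hurwitz formula. The group $P_x$ acts by
  translations on a coordinate $z$ with a simple pole at the ramified point.
\end{proof}

The next lemma provides the invariant theory needed at additive points. For an
elementary abelian $p$-group $I$, let $W$ be the space of functions $I \to
\Omega$ modulo constants, with $I$ acting by translation. The subspace $H =
\Hom(I, \Omega)$ is fixed pointwise.

\begin{lemma}\label{lem:linear}
  Let $e = \#I$. The restriction to $H$ of an invariant polynomial $f$ on $W$ is
  a polynomial in the $e$-th powers of linear coordinates on $H$.
\end{lemma}
\begin{proof}
  Take $\varphi, \psi \in H$ with $\psi$ injective, and put
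  \[
    h(\lambda, \varepsilon) = f\bigl(\varphi + \lambda\psi +
    \varepsilon\,\psi^2/2\bigr) .
  \]
  Modulo constants, translation by $\sigma$ fixes $\varphi$ and $\psi$ and adds
  $\psi(\sigma)\,\psi$ to $\psi^2/2$. Hence $h(\lambda + \varepsilon
  \psi(\sigma), \varepsilon) = h(\lambda, \varepsilon)$. It follows that
  $h(\lambda, \varepsilon) - h(0, \varepsilon)$ is divisible by the product of
  the $e$ pairwise coprime forms $\lambda - \varepsilon\psi(\sigma)$. Setting
  $\varepsilon = 0$ gives
  \[
    f(\varphi + \lambda\psi) \equiv f(\varphi) \mod \lambda^e .
  \]
  Injective homomorphisms are Zariski dense in $H$, so this holds for all
  $\varphi, \psi \in H$. Let $\psi$ run through a basis, and conclude as in the
  proof of Lemma~\ref{lem:taylor}.
\end{proof}

\begin{proposition}\label{prop:additive}
  If $x$ is additive, then the action at $x$ lifts to a base of level $\#P_x$.
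\end{proposition}
\begin{proof}
  Put $I = P_x$ and $e = \#I$. Choose the uniformizer $\tau$ on $X_K$, and let
  $m$ be the pole order of $z$. Apply to the coefficients of $z$ a $K$-linear
  map $\Omega \to K$ that does not kill the leading coefficient. This operation
  commutes with $I$. So we may assume that $z \in K((\tau))$ and that $\sigma z
  = z + u_\sigma$ for a homomorphism $u : I \to K$. Since $K$ is separably
  closed, there is a uniformizer $t \in K[[\tau]]$ with $z = t^{-m}$. The action
  on $\oO_{B,x} = B[[t]]$ is then
  \begin{equation}\label{eq:additive}
    \sigma t = t\,\bigl(1 + \theta(u_\sigma)\, t^m\bigr)^{-1/m} .
  \end{equation}

  Let $A$ be the completed local ring of $W$ at the fixed point $u$. The
  functions $c_\rho : \varphi \mapsto \varphi(\rho) - \varphi(1)$ with $\rho
  \neq 1$ are coordinates on $W$, and $I$ acts by $\sigma c_\rho =
  c_{\sigma\rho} - c_\sigma$. Define $\pi : A \to B$ by $\pi(c_\rho) =
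  \theta(u_\rho)$. This map is invariant because $\theta \circ u$ is a
  homomorphism. Extend the action to $A[[t]]$ by
  \[
    \sigma t = t\,(1 + c_\sigma t^m)^{-1/m}, \qquad \text{so that} \qquad
    \sigma(t^{-m}) = t^{-m} + c_\sigma .
  \]
  This is an action since $c_\sigma + \sigma c_\rho = c_{\sigma\rho}$, and it
  lifts~\eqref{eq:additive}.

  It remains to compute the level. Translation by $u$ commutes with $I$. Hence
  every element of $A^I$ is a convergent sum of homogeneous invariant
  polynomials in the $c_\rho - u_\rho$. The map $\pi$ evaluates these at $\theta
  \circ u - u$, which is a $B$-point of $H$. By Lemma~\ref{lem:linear}, the
  values lie in $\Omega[[w^e]]$.
\end{proof}

\subsection{The inseparable extension}

\begin{theorem}\label{thm:main3}
  Let $p$ be odd. Let $e$ be the maximum of $p$ and the orders $\#P_x$ at the
  points $x$ of $X$ that are not additive. Then
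  \[
    F^q \subset \kappa \subset F^{pq/e} .
  \]
  In particular, $\kappa = F^q$ if every point with $\#P_x > p$ is additive.
  This holds in each of the following cases:
  \begin{enumerate}[(i)]
    \item $X$ is ordinary;
    \item no subgroup of $\Aut(X)$ of order $p^2$ fixes a point of $X$.
  \end{enumerate}
  When $\kappa = F^q$, we have $[F : \kappa] = q^d$, where $d$ is the
  transcendence degree of $\kappa$ over $\FF_p$.
\end{theorem}
\begin{proof}
  The first inclusion is Lemma~\ref{lem:norm}. For the second, apply
  Theorem~\ref{thm:main2} with $r = pq/e$. At an additive point we take $r_x =
  \#P_x$, by Proposition~\ref{prop:additive}. At any other point with $P_x \neq
  1$ we take $r_x = p$, by Lemma~\ref{lem:levelp}.

  Case~(ii) is immediate. By a theorem of Nakajima~\cite[Thm.~2]{nakajima}, all
  second ramification groups of a finite group of automorphisms of an ordinary
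  curve are trivial. So case~(i) follows from Lemma~\ref{lem:weak}. Finally,
  $[F : F^q] = q^d$.
\end{proof}

\begin{remark}
  The hypothesis for equality also holds for hyperelliptic curves, the setting
  of~\cite{LRS}. There $P$ acts by translations on a coordinate of the quotient
  line, and it acts freely away from the poles of this coordinate on $X$. A
  simple pole is additive by Lemma~\ref{lem:weak} if $P \neq 1$. A double pole
  is a Weierstrass point, so it is $K$-rational and therefore additive.
\end{remark}

\begin{remark}
  One may prefer to use the coarse moduli scheme over $\ZZ$. Its residue field
  at $[X]$ is contained in $\kappa$, and it contains $F^q$ by the proof of
  Lemma~\ref{lem:norm}. So Theorems~\ref{thm:main1} and~\ref{thm:main3} hold for
  it as well.
\end{remark}

\subsection{Descent over arbitrary fields}

\begin{corollary}\label{cor:descent}
  Let $p$ be odd, and let $k \subset \Omega$ be a field with $[X] \in M(k)$.
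  \begin{enumerate}[(i)]
    \item If $q > 1$ and $[X] \notin M(k^p)$, then $X$ has no model over
      $k^{\sep}$.
    \item Suppose that every point with $\#P_x > p$ is additive, for instance
      that $X$ is ordinary. Then $X$ has a model over $k^{\sep}$ if and only if
      $[X] \in M(k^q)$.
    \item Suppose in addition that $\Aut(X)$ is a $p$-group. Then $X$ has a
      model over $k$ if and only if $[X] \in M(k^q)$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Parts (i) and (ii) follow by combining Lemma~\ref{lem:fom} with
  Theorems~\ref{thm:main1} and~\ref{thm:main3}.

  For (iii), consider a model over $k^{\sep}$. Its Galois conjugates have the
  same moduli point. They are therefore isomorphic to it over $k^{\sep}$, since
  the schemes of isomorphisms are finite \'etale. So the semilinear
  automorphisms of the model form a profinite extension of $\Gal(k^{\sep}|k)$ by
  the $p$-group $G$. This extension splits, because a field of characteristic
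  $p$ has $p$-cohomological dimension at most $1$~\cite[I.3.4, II.2.2]{serreCG}.
  A splitting is a Weil descent datum, and it gives a model over $k$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
  Let $p = 3$, let $c$ be transcendental, and consider the genus $2$ curve
  \[
    y^2 = (x^3 - x)^2 + c ,
  \]
  which has the automorphism $x \mapsto x + 1$. The quadratic invariant of the
  sextic is a nonzero constant, and its discriminant is $\pm c^3$. So $c^3 \in
  \kappa$. On the other hand, Theorem~\ref{thm:main1} gives $\kappa \subset F^3
  \subset \FF_3(c^3)$. Hence $\kappa = \FF_3(c^3)$ and $F = \FF_3(c)$. This
  curve cannot be reconstructed over any separable extension of the field
  generated by its absolute Igusa invariants.
\end{example}

\begin{example}
  Let $n > 1$ be a power of the odd prime $p$, and let $c$ be transcendental.
  The curve
  \[
    (x^n - x)(y^n - y) = c
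  \]
  has genus $(n-1)^2$, and it is ordinary by the Deuring--Shafarevich formula.
  The group $\FF_n \times \FF_n$ acts on it by translations, so $n^2$ divides
  $q$. By Theorem~\ref{thm:main3}, every function on $M$ that is regular at this
  curve takes a value in $\FF_p(c^{n^2})$ there.
\end{example}

Theorem~\ref{thm:main1} also determines all genera in which the obstruction
occurs.

\begin{proposition}
  Let $p$ be odd and $g \geq 2$. There exists a curve of genus $g$ in
  characteristic $p$ with $\kappa \neq F$ if and only if $g \equiv 1 \bmod p$ or
  \[
    g = ph + j\,\frac{p-1}{2} \qquad \text{for integers } h, j \geq 0
    \text{ with } (h, j) \neq (0, 1) .
  \]
\end{proposition}
\begin{proof}
  By Theorem~\ref{thm:main1}, we are looking for a cyclic cover $X \to Y$ of
  degree $p$ such that $X$ is not defined over $\overline{\FF}_p$. Let $h$ be
  the genus of $Y$, and let $n = \sum_i (m_i + 1)$, where the $m_i$ are the
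  breaks. Then $g = ph + (n - 2)(p - 1)/2$. If $n = 0$, then $g \equiv 1 \bmod
  p$. Otherwise $n \geq 2$, and we put $j = n - 2$. The case $(h, j) = (0, 1)$
  gives only the curve $z^p - z = x^2$. So the condition is necessary.

  For the converse, note that if $X$ is defined over $\overline{\FF}_p$, then so
  is the cover. If $h \geq 1$, choose $Y$ ordinary and not defined over
  $\overline{\FF}_p$. For $n = 0$, take a connected \'etale cover. For $n \geq
  2$, write $n = \sum_i (m_i + 1)$ with $m_i \in \{1, 2\}$. A cover with these
  breaks exists, because Frobenius minus the identity is surjective on $H^1(Y,
  \oO_Y)$.

  If $h = 0$, then $n \geq 4$ and the sum has at least two terms. Take
  \[
    z^p - z = x^{m_1} + c\,x^{-m_2} + \sum_{i \geq 3} (x - a_i)^{-m_i},
  \]
  with distinct nonzero $a_i$ and transcendental $c$. The pole orders are less
  than $p$, so the cover determines the polar parts up to a factor in
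  $\FF_p^{*}$. No rescaling of $x$ makes the first two coefficients both
  algebraic. Hence the cover is not defined over $\overline{\FF}_p$.
\end{proof}

\section{Conclusions and remaining questions}\label{sec:conc}

In odd characteristic, we now know for every curve whether its invariants
generate its field of moduli. For the curves satisfying the equality in
Theorem~\ref{thm:main3}, the field of moduli is obtained by adjoining the $q$-th
roots of all invariants. What is left of the descent problem after this step is
the usual Galois obstruction.

Two questions remain open. First, does $\kappa = F^q$ hold for all curves in odd
characteristic? By Theorem~\ref{thm:main2}, it would suffice to lift the action
at every point $x$ to a base of level $\#P_x$. At a non-additive point with
$\#P_x \geq p^2$ we have only reached level $p$. Second,
Remark~\ref{rem:two} shows that the answer must take a different form in
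characteristic $2$. Theorem~\ref{thm:main2} still applies there, but both of our
local constructions divide by $2$.

\end{document}
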